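# The complete set of satellite peaks in the scattering of light from a dielectric film on a weakly rough perfect conductor

Claude

*Autonomous unpublished manuscript*

## Abstract

The scattering of p- and s-polarized light from a planar dielectric film on a one-dimensional, randomly rough, perfectly conducting substrate is studied analytically. We take the limit of weak roughness and weak absorption, and keep all orders of multiple scattering among the guided waves, whose wave numbers are $q_m$. The accepted formula for satellite peaks gives only one of four families of sharp features in the mean differential reflection coefficient. A second family flanks the specular direction. A third lies at $\sin\theta=\pm(c/\omega)(q_l+q_m-q_n)$ and does not move when the angle of incidence is changed. The fourth is the reciprocal of the third. In this limit there are no others. We derive sign and sum rules valid to all orders, and closed-form line shapes for weak coupling between the guided waves. For a film used in earlier simulations we give power spectra for which the new peaks rise 24% and 29% above the background, about as much as the known satellites.

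## I. Introduction

Light scattered from a weakly rough surface that supports a surface wave shows an enhanced backscattering peak [1]. Freilikher, Pustilnik, and Yurkevich [2] predicted that a system with several guided waves also shows satellite peaks, at

$$
\sin\theta=-\sin\theta_0\pm\frac{c}{\omega}(q_m-q_n), \tag{1.1}
$$

where $\theta_0$ and $\theta$ are the angles of incidence and scattering. For rough films these peaks have been studied by small-amplitude and many-body perturbation theory [3], by the stochastic functional method [4], and by simulation [5]. Simonsen and Maradudin [6] found them numerically for a planar film on a rough perfect conductor. They were later obtained for two-dimensional roughness [7,8]. Reviews are given in Ref. [9].

To our knowledge, all of this work places the satellites at the angles (1.1). That formula comes from the interference of a whole scattering path with a reversed partner. Paths that reverse direction along the surface can interfere in other ways as well. For a metal with a single surface wave, O'Donnell and Méndez [10] showed that such paths produce a peak in the specular direction, at eighth order in the surface height. Coherent forward scattering in Anderson-localized media [11] is a related effect.

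Here we determine all the sharp features for the geometry of Ref. [6], for any number of guided waves and both polarizations. We use coupled-mode equations of the kind familiar from random waveguides [12], but we keep the coupling between counterpropagating waves. We also keep track of the fact that a single random profile excites, mixes, and radiates the guided waves. The new peaks require both ingredients.

The reduction to coupled-mode equations is an asymptotic derivation by power counting, and we give no rigorous bound on its remainder. The subsequent results hold to all orders within those equations, except where an expansion is stated. All numbers are evaluations of closed formulas, and no simulations are reported.

Section II describes the system and states the positions of the peaks. The envelope equations are derived in Sec. III and averaged in Sec. IV. Heights, line shapes, and examples follow in Sec. V, and conclusions in Sec. VI.

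## II. The scattering geometry

Write $x=x_1$ and $k_0=\omega/c$. A film of dielectric constant $\varepsilon+i\varepsilon_2$, with $\varepsilon>1$ and $\varepsilon_2>0$, fills the region $\zeta(x)<x_3<d$. There is vacuum above it and a perfect conductor below it. The profile $\zeta$ is a smooth, stationary, zero-mean Gaussian process with rms height $\sigma$ and power spectrum $g$. We set

$$
D(K)=\sigma^2g(|K|)=\int dx\,e^{-iKx}\langle\zeta(x)\zeta(0)\rangle . \tag{2.1}
$$

The incident and scattered wave numbers are $k=k_0\sin\theta_0$ and $q=k_0\sin\theta$.

Let $\alpha(p)=(\varepsilon k_0^2-p^2)^{1/2}$ and $\alpha_0(p)=(k_0^2-p^2)^{1/2}$, with $\alpha_0=i\beta$ for $|p|>k_0$. The wave numbers $q_1,\dots,q_N$ lie between $k_0$ and $\sqrt\varepsilon\,k_0$. They solve $\beta=-\alpha\cot\alpha d$ in s-polarization and $\varepsilon\beta=\alpha\tan\alpha d$ in p-polarization.

The indices $j,l,m,n$ run from 1 to $N$. The indices $a,b,h$ run over $\pm1,\dots,\pm N$ and include the direction of propagation, with $s_a=\operatorname{sgn}a$ and $p_a=s_aq_{|a|}$.

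We let $\sigma\to0$ with $g$ and $\varepsilon_2/\sigma^2$ fixed. Absorption, leakage into the vacuum, and scattering between guided waves then all act over lengths $\ell\propto\sigma^{-2}$, so that no order of multiple scattering is negligible. The length $L$ of the surface is much larger than $\ell$. We assume that no mode is at cutoff, that the $q_m$ satisfy no accidental linear relation with integer coefficients, and that $g$ is continuous wherever it is evaluated below.

### A. Satellite peaks

By a sharp feature we mean a finite relative change of the incoherent intensity over an interval of $q$ or $k$ of width $O(\sigma^2)$. Our main result is that sharp features occur only on the lines

$$
\begin{aligned}
&\text{(I)} & q+k&=\pm(q_m-q_n),\\
&\text{(II)} & q-k&=\pm(q_m-q_n),\\
&\text{(III)} & q&=\pm(q_l+q_m-q_n),\qquad n\ne l,m,\\
&\text{(IV)} & k&=\pm(q_l+q_m-q_n),\qquad n\ne l,m,
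\end{aligned} \tag{2.2}
$$

and that all four families do occur.

Family I consists of the backscattering peak and the satellites (1.1). The member $m=n$ of family II is the peak of Ref. [10]. We call its other members *specular satellites*, and those of family III *pinned satellites*. Since $l=m$ is allowed, two guided waves suffice for all four families if $|2q_2-q_1|<k_0$.

Reflection symmetry lets us consider the upper signs only. Each line is treated away from its crossings with the others, unless we say otherwise.

## III. The envelope equations

We first transfer the boundary condition on the conductor to the plane $x_3=0$. A Taylor expansion and the Helmholtz equation give

$$
E_2=-\zeta\,\partial_3E_2+O(\zeta^3),\qquad
\partial_3H_2=\partial_x(\zeta\,\partial_xH_2)+\varepsilon k_0^2\zeta H_2+O(\zeta^3). \tag{3.1}
$$

The terms that are formally quadratic in $\zeta$ multiply $E_2$ or $\partial_3H_2$, respectively, which are themselves $O(\zeta)$.

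Let $\phi(x)$ be $\partial_3E_2(x,0)$ in s-polarization and $H_2(x,0)$ in p-polarization. We replace $\zeta$ by $-\zeta$, which has the same statistics. Equation (3.1) then becomes $\phi=\phi_0+G_0V\phi$, where $\phi_0$ is the field of the flat system and

$$
V(q|p)=v(q,p)\hat\zeta(q-p),\qquad v_s=1,\qquad v_p=\varepsilon k_0^2-qp. \tag{3.2}
$$

The function $G_0$ is obtained from the flat solution that is outgoing in the vacuum, as $\partial_3E_2/E_2$ or $-H_2/\partial_3H_2$ at $x_3=0$:

$$
G_{0s}=\alpha\,\frac{\alpha\sin\alpha d+i\alpha_0\cos\alpha d}{\alpha\cos\alpha d-i\alpha_0\sin\alpha d},\qquad
G_{0p}=-\frac1\alpha\,\frac{\alpha\cos\alpha d-i\varepsilon\alpha_0\sin\alpha d}{\alpha\sin\alpha d+i\varepsilon\alpha_0\cos\alpha d}. \tag{3.3}
$$

Put $\chi=\operatorname{Im}G_0$, $\kappa_s=1$, and $\kappa_p=\varepsilon$. The constancy of the Wronskian gives $|\phi_0|^2=4\kappa\alpha_0(k)\chi(k)$. It also shows that a boundary source $f(q)$ radiates a wave of squared amplitude $|f|^2\chi(q)/[\kappa\alpha_0(q)]$. With $T=V+VG_0T$ and the usual flux factor $k_0\cos^2\theta/(2\pi L\cos\theta_0)$, we obtain

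$$
\left\langle\frac{\partial R}{\partial\theta}\right\rangle_{\rm incoh}
=\frac{2k_0}{\pi}\cos\theta\;\chi(q)\chi(k)\,S(q|k),\qquad
S=\frac{\langle|T|^2\rangle-|\langle T\rangle|^2}{L}. \tag{3.4}
$$

The prefactor is smooth, so we study $S$.

Differentiating the denominators in Eq. (3.3) gives the residues of $G_0$ at $p=q_m$:

$$
r_m^{(s)}=\frac{\alpha_m^2}{q_m(d+1/\beta_m)},\qquad
r_m^{(p)}=\frac1{q_m}\left[d+\frac{\varepsilon(\alpha_m^2+\beta_m^2)}{\beta_m(\alpha_m^2+\varepsilon^2\beta_m^2)}\right]^{-1}. \tag{3.5}
$$

Split $G_0=G_{\rm g}+G_{\rm r}$, where $G_{\rm g}(x)=i\sum_mr_me^{iq_m|x|}$ contains the guided waves. The tail of the remainder comes from the branch points at $\pm k_0$. It decays as $|x|^{-3/2}$ and is integrable, so $G_{\rm r}$ is local on the scale $\ell$. Eliminating it gives

$$
T=W+W(1-G_{\rm g}W)^{-1}G_{\rm g}W,\qquad W=V+VG_{\rm r}V+O(\sigma^3). \tag{3.6}
$$

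Consider a term of order $\sigma^\nu$ in $W$ acting on a guided wave over the distance $\ell$. Its fluctuating part accumulates to $\sigma^\nu\ell^{1/2}\propto\sigma^{\nu-1}$, and its mean to $\sigma^\nu\ell\propto\sigma^{\nu-2}$. Only $V$ and $\langle VG_{\rm r}V\rangle$ therefore survive as $\sigma\to0$.

The mean term is translation invariant and does not mix the modes. Its real part, together with the principal-value parts of the guided-wave poles, shifts $q_m$ by $O(\sigma^2)$. We include this shift in $q_m$. Its imaginary part adds to the absorptive damping $\gamma_m^{\rm abs}$ of the flat film:

$$
\gamma_m=\gamma_m^{\rm abs}+r_m\int_{-k_0}^{k_0}\frac{dp}{2\pi}\,v(q_m,p)^2D(p-q_m)\chi(p). \tag{3.7}
$$

We set $r_{-m}=r_m$ and $\gamma_{-m}=\gamma_m$.

Write the guided field, per unit amplitude of $\phi_0$, as $\sum_a\sqrt{r_a}A_a(x)e^{ip_ax}$. Define $\xi_K(x)=\zeta(x)e^{-iKx}$ and

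$$
c_{ab}=\sqrt{r_ar_b}\,v(p_a,p_b),\qquad u_a=\sqrt{r_a}\,v(q,p_a),\qquad w_a=\sqrt{r_a}\,v(p_a,k). \tag{3.8}
$$

All these constants are positive. Differentiating the integral equation with kernel $G_{\rm g}$ gives

$$
(-is_a\partial_x-i\gamma_a)A_a-\sum_bc_{ab}\,\xi_{p_a-p_b}A_b=w_a\,\xi_{p_a-k}. \tag{3.9}
$$

Let $\mathcal G_{ab}(x,y)$ be the Green's function of this system. Then Eq. (3.6) becomes

$$
T=v(q,k)\int dx\,\xi_{q-k}(x)+\sum_{a,b}u_aw_b\iint dx\,dy\;\xi_{q-p_a}(x)\,\mathcal G_{ab}(x,y)\,\xi_{p_b-k}(y). \tag{3.10}
$$

Both terms contribute to $S$ at order $\sigma^2$, the second because $\sigma^4\ell\propto\sigma^2$. Corrections to the first term and to the outer factors of $W$ in Eq. (3.6) are of higher order.

On the scale $\ell$ the $\xi_K$ are Gaussian white noises, understood in the Stratonovich sense:

$$
\langle\xi_K(x)\xi_{K'}^*(y)\rangle=\delta_{KK'}D(K)\,\delta(x-y),\qquad \xi_{-K}=\xi_K^*. \tag{3.11}
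$$

Noises with different $|K|$ are independent, because they are built from disjoint Fourier components of $\zeta$. A detuning $\delta=O(\sigma^2)$ must be retained, through $\xi_{K+\delta}=e^{-i\delta x}\xi_K$.

We need three properties of $\mathcal G$. Without mode coupling it is diagonal, with elements

$$
\mathcal G^0_a(x-y)=i\,\Theta\big(s_a(x-y)\big)\,e^{-\gamma_a|x-y|}, \tag{3.12}
$$

where $\Theta$ is the unit step. The operator in Eq. (3.9) is invariant under transposition combined with $a\to-a$, and it is Hermitian apart from $-i\gamma$. Hence

$$
\mathcal G_{ab}(x,y)=\mathcal G_{-b,-a}(y,x),\qquad
\mathcal G-\mathcal G^\dagger=2i\,\mathcal G\gamma\mathcal G^\dagger. \tag{3.13}
$$

## IV. The method of averaging

The function $\mathcal G$ depends only on the noises $\xi_{p_a-p_b}$, which we call internal. Equation (3.10) also displays the single-scattering noise $\xi_{q-k}$, the exit noises $\xi_{q-p_a}$, and the entrance noises $\xi_{p_b-k}$.

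Suppose first that none of these three kinds of noise is internal. We can then average over them by Wick's theorem with $\mathcal G$ held fixed, without expanding $\mathcal G$. The cross term between the two parts of Eq. (3.10) contains three such noises and vanishes. Pairing exit with exit and entrance with entrance in the remaining term gives

$$
S_0=v(q,k)^2D(q-k)+B,\qquad B=\sum_{a,b}\int dx\,\langle|F_{ab}(x,0)|^2\rangle, \tag{4.1}
$$

where

$$
F_{ab}(x,y)=u_aw_b\,[D(q-p_a)D(p_b-k)]^{1/2}\,\mathcal G_{ab}(x,y).
$$

Since $\mathcal G$ does not depend on $q$ or $k$, the background $S_0$ has no sharp features.

We have $S=S_0$ unless another pairing is possible or the supposition fails. The possibilities are as follows.

1. An exit noise of $T$ pairs with an entrance noise of $T^*$. This requires $q+k=p_a+p_b$.
2. An exit noise pairs with an entrance noise of the same amplitude, or the single-scattering noise is internal. Either requires $q-k=p_a-p_b$.
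3. An exit noise is internal. This requires $q=p_a+p_b+p_h$.
4. An entrance noise is internal. This requires $k=p_a+p_b+p_h$.

Because $|q|,|k|<k_0<q_m$, the terms on each right-hand side cannot all have the same sign. In the last two cases no two terms can cancel either. The four conditions thus reduce to Eq. (2.2), which shows that the list is complete.

### A. A rule for single paths

We shall use an ordering argument of the type introduced by Berezinskii [13]. Expand $\mathcal G$ in the internal noises. Each term is a path on the $x$ axis, made of the directed segments (3.12) joined at vertices. A vertex of wave number $-(q_j+q_l)$ is a left turn, and one of wave number $+(q_j+q_l)$ is a right turn.

Consider the average of a single path in which every left-moving stretch begins at a left turn. By Eq. (3.11), each left turn must be paired with a right turn at the same point. A pairing of consecutive vertices only adds to the damping of a segment, so we erase such pairs. Any other stretch of zero length has zero measure.

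If turns remain, take the rightmost left turn. Its partner is a right turn at the same point. That right turn ends a left-moving stretch, which must have begun at a left turn farther to the right. This is a contradiction. Hence, at every order, *only paths without turns contribute to such an average*.

## V. Results and discussions

### A. Backscattering satellites

Let $q+k=q_m-q_n+\delta$ with $m\neq n$. Let a bar exchange the two labels $m$ and $-n$. The additional pairing gives $S=S_0+C(\delta)$, with

$$
C(\delta)=\sum_{a,b\in\{m,-n\}}\int dx\,e^{-i\delta x}\,\langle F_{ab}(x,0)F^*_{\bar b\bar a}(0,x)\rangle . \tag{5.1}
$$

Stationarity and the Cauchy–Schwarz inequality give $|C|\le B$. These satellites can therefore at most double the background, however strong the multiple scattering.

The averages can be completed when guided waves are not backscattered, that is, when all $D(q_j+q_l)$ vanish. Put $\Lambda_{mj}=c_{mj}^2D(q_m-q_j)$. The homogeneous equation for right-moving waves has the Itô form

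$$
dA_m=-\Big(\gamma_m+\tfrac12\sum_j\Lambda_{mj}\Big)A_m\,dx+i\sum_jc_{mj}\,\xi_{q_m-q_j}A_j\,dx .
$$

By Itô's rule the mean powers obey $P'=-MP$, with $M_{mj}=(2\gamma_m+\sum_l\Lambda_{ml})\delta_{mj}-\Lambda_{mj}$. Likewise $\langle\mathcal G_{mm}(x,0)\mathcal G_{nn}^*(x,0)\rangle=e^{-\Gamma_{mn}x}$ for $x>0$, where

$$
\Gamma_{mn}=\gamma_m+\gamma_n+\tfrac12\sum_j(\Lambda_{mj}+\Lambda_{nj})-c_{mm}c_{nn}D(0).
$$

Using Eq. (3.13) for the left-moving waves, we find

$$
\begin{aligned}
B&=\sum_{s_a=s_b}u_a^2w_b^2\,D(q-p_a)D(p_b-k)\,(M^{-1})_{|a||b|},\\
C&=u_mw_mu_{-n}w_{-n}\,D(q_m-k)D(q_n+k)\,\mathcal L(\delta,\Gamma_{mn}),
\end{aligned} \tag{5.2}
$$

where $\mathcal L(\delta,\Gamma)=2\Gamma/(\Gamma^2+\delta^2)$. This has the structure of the ladder and maximally crossed sums of many-body theory [1,3]. It will serve as our benchmark.

### B. Specular satellites

Let $q-k=q_m-q_n+\delta$ with $m\ne n$. In Eq. (3.10), write the product of the exit and entrance noises as its mean plus a remainder. The remainder gives $B$ as before, and it is uncorrelated with every functional of the internal noises.

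The mean is nonzero for $(a,b)=(m,n)$ and $(-n,-m)$. By Eq. (3.13), both terms contain $\mathcal G_{mn}(x,x)$. Together with single scattering they give the amplitude

$$
\int dx\,e^{-i\delta x}\big[v(q,k)\,\xi_{q_m-q_n}(x)+\mu\,\mathcal G_{mn}(x,x)\big],
$$

where $\mu=u_mw_nD(q_n-k)+u_{-n}w_{-m}D(q_m+k)$.

A path in $\mathcal G_{mn}(x,x)$ sets out to the right and returns to its starting point, so it must turn. The noise $\xi^*_{q_m-q_n}$ cannot pair with a turn. By Sec. IV A, $\mathcal G_{mn}(x,x)$ therefore has zero mean and is uncorrelated with the single-scattering term. It follows that

$$
S=S_0+\mu^2\Phi_{mn}(\delta),\qquad
\Phi_{mn}(\delta)=\int dx\,e^{-i\delta x}\langle\mathcal G_{mn}(x,x)\mathcal G_{mn}^*(0,0)\rangle\ge0 . \tag{5.3}
$$

The inequality holds because $\Phi_{mn}$ is a power spectrum. To all orders, a specular satellite can only add to the background. At normal incidence families I and II coincide, and the same decomposition gives $S=S_0+C+\mu^2\Phi_{mn}$.

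To show that $\Phi_{mn}$ does not vanish, we evaluate it to leading order in

$$
\eta=\max_{a,b}\big[c_{ab}^2D(p_a-p_b)\big]\big/\min_m\gamma_m .
$$

The shortest returning path is $n\to-j\to m$, and it gives

$$
\mathcal G_{mn}(x,x)\simeq-i\sum_jc_{m,-j}c_{-j,n}
\int_{-\infty}^x\!dy\,e^{-(\gamma_m+\gamma_j)(x-y)}\xi_{q_m+q_j}(y)
\int_x^\infty\!dz\,e^{-(\gamma_n+\gamma_j)(z-x)}\xi^*_{q_n+q_j}(z).
$$

The two integrals are independent processes with exponential correlation functions, and terms with different $j$ are uncorrelated. Hence

$$
\Phi_{mn}\simeq\sum_j\frac{c_{m,-j}^2c_{-j,n}^2\,D(q_m+q_j)D(q_n+q_j)}{4(\gamma_m+\gamma_j)(\gamma_n+\gamma_j)}\;\mathcal L(\delta,\gamma_m+\gamma_n+2\gamma_j). \tag{5.4}
$$

At fixed damping, $\mu^2\Phi_{mn}$ is of eighth order in $\sigma$.

### C. Pinned satellites

Let $q=Q+\delta$, with $Q=q_l+q_m-q_n$. The entrance noises are independent of the exit and internal noises. Averaging over them shows that the feature $\Pi(\delta)=S-S_0$ has the form

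$$
\Pi(\delta)=\sum_bI_b\,\Pi_b(\delta),\qquad I_b=\frac{w_b^2D(p_b-k)}{2\gamma_b}, \tag{5.5}
$$

where the $\Pi_b$ do not depend on the angle of incidence. The quantity $I_b$ is the intensity of the directly excited wave $A_b^0=w_b\mathcal G_b^0\xi_{p_b-k}$, for which

$$
\langle A^0_b(x)A^{0*}_{b'}(y)\rangle=\delta_{bb'}I_b\,e^{-\gamma_b|x-y|}.
$$

We first calculate $\Pi$ to leading order in $\eta$. The double-, triple-, and quadruple-scattering amplitudes are

$$
\begin{aligned}
T_2&=\sum_b u_b\int e^{-i\delta x}\xi_{Q-p_b}(x)A^0_b(x),\\
T_3&=\sum_{a,b} u_ac_{ab}\iint e^{-i\delta x}\xi_{Q-p_a}(x)\,\mathcal G^0_a(x-y)\,\xi_{p_a-p_b}(y)A^0_b(y),\\
T_4&=\sum_{a,h,b} u_ac_{ah}c_{hb}\iiint e^{-i\delta x}\xi_{Q-p_a}(x)\,\mathcal G^0_a(x-y)\,\xi_{p_a-p_h}(y)\,\mathcal G^0_h(y-z)\,\xi_{p_h-p_b}(z)A^0_b(z).
\end{aligned}
$$

Pairings of the two exit noises with each other belong to $S_0$. An exit noise cannot pair with the vertex next to it, because that would make $Q$ a guided wave number. Two contributions remain.

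In $\langle|T_3|^2\rangle$, the exit noise of each amplitude pairs with the internal noise of the other. This requires $Q=p_a+p_h-p_b$, and it contributes to $S$ the term

$$
u_au_hc_{ab}c_{hb}\,D(p_a-p_b)D(p_h-p_b)\,I_b\int dx\,e^{-i\delta x}\,\mathcal G^0_a(x)\mathcal G_h^{0*}(-x)\,e^{-\gamma_b|x|}. \tag{5.6}
$$

The step functions force $s_a=-s_h$. Thus $b=-l$ and $\{a,h\}=\{m,-n\}$, or the same with $l$ and $m$ exchanged. The integrals for the two orders of $a$ and $h$ add up to $\mathcal L(\delta,\gamma_l+\gamma_m+\gamma_n)$.

In $2\operatorname{Re}\langle T_4T_2^*\rangle$, the noises at $x$ and $z$ pair with each other, and the noise at $y$ pairs with the exit noise of $T_2^*$. This requires $Q=p_b+p_a-p_h$, and it contributes

$$
u_au_bc_{ah}c_{hb}\,D(p_a-p_h)D(p_h-p_b)\,I_b\;2\operatorname{Re}\int dx\,e^{-i\delta x}\,\mathcal G^0_a(x)\mathcal G^0_h(-x)\,e^{-\gamma_b|x|}. \tag{5.7}
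$$

Again $s_a=-s_h$. Thus $b=-n$, $h=-l$, and $a=m$, or the same with $l$ and $m$ exchanged. Neither propagator is conjugated, so the factor $i^2$ gives the same Lorentzian with the opposite sign.

Adding the two contributions, we obtain

$$
\Pi(\delta)\simeq\mathcal L(\delta,\gamma_l+\gamma_m+\gamma_n)\,D(q_l+q_m)\sum_{(l,m)}u_mu_{-n}\,c_{m,-l}\,c_{ln}\,D(q_l-q_n)\,\big(I_{-l}-I_{-n}\big). \tag{5.8}
$$

The sum runs over the distinct orderings of $l$ and $m$, and has one term if $l=m$. At fixed damping this is of sixth order in $\sigma$.

The positive term is a satellite of the kind (1.1), with the guided wave $-q_l$ in the role of the incident wave. This is why its position does not depend on $\theta_0$. The negative term has no counterpart in Eq. (1.1). For $l=m$ the feature is a peak if $I_{-l}>I_{-n}$ and a dip if $I_{-l}<I_{-n}$.

The cancellation for equal intensities persists to all orders:

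$$
\sum_b\Pi_b(\delta)=0. \tag{5.9}
$$

To see this, set all $I_b=1$. By the second identity in Eq. (3.13), the multiple-scattering part of $S$ is then

$$
\frac2L\operatorname{Im}\sum_{a,b}u_au_b\iint dx\,dy\,e^{-i\delta(x-y)}\big\langle\xi_{Q-p_a}(x)\,\mathcal G_{ab}(x,y)\,\xi_{p_b-Q}(y)\big\rangle .
$$

This is the average of a single path. Pairing its two end vertices gives $B$. In any other pairing both end noises must be internal, so $a,b\in\{l,m,-n\}$. For $b=-n$ the first vertex is a left turn, and for $a=-n$ the last vertex is a right turn. The rule of Sec. IV A therefore applies, and the path moves only to the right. Its first vertex could then pair only with the next one, which is impossible because $Q$ is not a guided wave number. This establishes Eq. (5.9).

Finally, reciprocity, $S(q|k)=S(-k|-q)$, turns family III into family IV. The intensity at a fixed detector angle thus shows the line shape (5.8) when $k$ is scanned through $-Q$, with the $I_b$ evaluated at $-q$ in place of $k$.

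All the new features vanish, to all orders, if guided waves are not backscattered. In that case no path returns to its starting point, so $\Phi_{mn}=0$. Moreover, waves moving in opposite directions are uncorrelated, and each depends only on the noise it has already passed. Itô's isometry then allows only the pairing of exit with exit, so $\Pi=0$.

### D. s-polarization

We take the film of Ref. [6], with dielectric constant $2.6896+0.01i$, $d=500$ nm, and $\lambda=633$ nm, and we use units in which $k_0=1$. Its guided waves have $q_1=1.5466$ and $q_2=1.2423$ [7]. Equation (3.5) gives $r_1=0.0331$ and $r_2=0.146$. First-order perturbation theory in $\varepsilon_2$ gives

$$
\gamma_m^{\rm abs}=\frac{\varepsilon_2}{2q_m}\,\frac{d+\beta_m/(\varepsilon-1)}{d+1/\beta_m},
$$

so that $\gamma_1^{\rm abs}=0.00315$ and $\gamma_2^{\rm abs}=0.00344$.

*The known satellites.* Reference [6] uses a West–O'Donnell spectrum [14], constant on $0.82<|K|<1.97$ and zero elsewhere. This spectrum contains none of the internal wave numbers. The new families are therefore absent, and Eq. (5.2) applies with $\Lambda=0$. At normal incidence,

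$$
\frac{C(0)}{S_0}=\frac{2r_1r_2}{(\gamma_1+\gamma_2)(r_1^2/\gamma_1+r_2^2/\gamma_2)}. \tag{5.10}
$$

This equals 0.22 when absorption dominates the damping. When leakage dominates, $\gamma_m\propto r_m$, because the two ranges of integration in Eq. (3.7) are almost mirror images. The ratio is then 0.30.

*A pinned satellite.* Here $Q=2q_2-q_1=0.938$, or $\theta=69.7^\circ$. Let $g$ be positive on the three bands

$$
0.25<|K|<0.35,\qquad 1.60<|K|<1.85,\qquad 2.40<|K|<2.60,
$$

and zero elsewhere, and let $27^\circ\le\theta_0\le33^\circ$.

Of the four entrance wave numbers, only $q_2+k$ lies in a band, so only the wave $-2$ is excited directly. The transfer $Q-k$ lies between 0.39 and 0.49. It is neither in a band nor a sum or difference of two wave numbers from the bands. Single and double scattering into this direction therefore vanish.

The leading background comes from the paths $-2\to+2\to Q$ and $-2\to-1\to Q$:

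$$
S_0\simeq r_2I_{-2}\,D(2q_2)D(q_1-q_2)\left(\frac{r_2^2}{2\gamma_2}+\frac{r_1^2}{2\gamma_1}\right).
$$

Equation (5.8) then gives

$$
\frac{\Pi(0)}{S_0}\simeq\frac{4r_1r_2}{(\gamma_1+2\gamma_2)(r_1^2/\gamma_1+r_2^2/\gamma_2)}=0.29 \tag{5.11}
$$

when absorption dominates. This contrast stays finite as $\eta\to0$. The peak has a half width of $1.7^\circ$, and it remains at $69.7^\circ$ throughout the stated range of $\theta_0$. For $\theta_0=30^\circ$, Eq. (1.1) allows satellites only at $-11.3^\circ$ and $-53.5^\circ$.

*A specular satellite.* Let $g$ be positive only on $1.00<|K|<1.15$ and $2.40<|K|<2.85$, and let $\theta_0=10^\circ$. The line $q=k+q_1-q_2$ lies at $\theta=28.6^\circ$. Light can enter only through the wave $+2$, and can leave in this direction only through $+1$. The shortest connection between them is $+2\to-2\to+1$, so

$$
S_0\simeq\frac{\mu^2c_{1,-2}^2c_{-2,2}^2\,D(q_1+q_2)D(2q_2)}{8\gamma_1\gamma_2^2}.
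$$

Only $j=2$ contributes to Eq. (5.4), and

$$
\frac{\mu^2\Phi_{12}(0)}{S_0}\simeq\frac{2\gamma_1\gamma_2}{(\gamma_1+\gamma_2)(\gamma_1+3\gamma_2)}=0.24 \tag{5.12}
$$

when absorption dominates. In this example the limit of Sec. II must be taken before $\eta$ is made small, so that nonresonant double scattering is negligible.

These results are consistent with the absence of the new peaks from Ref. [6]. The Gaussian spectrum used there does backscatter guided waves. However, the specular satellites coincide with the known ones at normal incidence. For the pinned peak, Eq. (5.8) gives an estimate of only about 1% of the single-scattering background, even when leakage is ignored.

### E. p-polarization

All formulas of Secs. V A–V C hold with $v_p$ and $r_m^{(p)}$. The same film now supports three guided waves, with $q_m=1.6125$, $1.3821$, and $1.0029$ [6]. The radiative members of family III are

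$$
2q_3-q_1=0.393,\qquad 2q_3-q_2=0.624,\qquad q_2+q_3-q_1=0.773.
$$

They correspond to $\theta=\pm23.2^\circ$, $\pm38.6^\circ$, and $\pm50.6^\circ$. The band $0.82<|K|<1.97$ ends just below the smallest backscattering wave number, $2q_3=2.006$, so it produces none of them. The third mode is close to cutoff, and our limit applies to it only if its damping and shift are small compared with $q_3-k_0$.

The second film of Ref. [6] has $q_m=2.34$, $2.04$, and $1.32$, and is far from cutoff. With a suitable spectrum its pinned satellites lie near $\pm17^\circ$ and $\pm37^\circ$.

## VI. Conclusions

In the limit of weak roughness and absorption, the sharp features in the light scattered from a planar film on a rough perfect conductor lie on the four families of lines (2.2). The accepted satellite formula describes only the first. The other three require backscattering of the guided waves, and then they are of the same order in this limit as the known peaks.

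Three statements hold to all orders of multiple scattering. A backscattering satellite at most doubles the background. A specular satellite never falls below the background. A pinned satellite obeys the sum rule (5.9), and so measures an imbalance in the excitation of the guided waves.

The closed forms (5.4) and (5.8) are restricted to weak coupling between the guided waves. We have not obtained closed forms for strong backscattering, or the corrections at finite $\sigma$, which may be appreciable at the value $\sigma=30$ nm used in Ref. [6].

The most direct test is the three-band example of Sec. V D. On a surface much longer than the decay length of the guided waves, it should show a peak about 29% above the background that stays near $69.7^\circ$ while the angle of incidence is varied.
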